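# On Stein's Identity and Polynomial-Time Recovery of Well-Conditioned Deep Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the weights of a deep network, viewed as a cascade of multiple index models. The network has $L$ hidden tanh layers of width $k$, has $k$ outputs and no biases, and receives Gaussian covariates in $\mathbb R^d$. We assume only that the singular values of every weight matrix lie in $[1/\kappa,\kappa]$. For fixed $L$ and $\kappa$, we recover all weights to accuracy $\varepsilon$ from noisy independent samples in time polynomial in $d$ and $1/\varepsilon$. The guarantee holds for every such network: the weights need not be random, generic or incoherent, and the width may equal $d$. If only $s^*$ covariates are relevant, $\mathrm{poly}(s^*/\varepsilon)\log d$ samples suffice. The estimator applies Stein's identity to the non-Gaussian law of each hidden layer. It locates the next layer through the saturation of tanh, and refines it through the imaginary period of tanh.

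## 1 Introduction

Let a covariate $X\in\mathbb R^d$ and a response $Y\in\mathbb R^k$ be related by
$$\mathbb E[Y\mid X]=F(X):=W_{L+1}\,\sigma\big(W_L\cdots\sigma(W_1X)\cdots\big),\qquad \sigma=\tanh. \tag{1.1}$$
Each layer is a multiple index model whose covariate is the preceding layer and whose unknown link is the rest of the network. Given independent samples, we wish to estimate all the matrices $W_l$.

Yang, Balasubramanian and Liu (2017) used Stein's identity to estimate index models whose covariates are non-Gaussian with a known density. They named deep networks as a motivation and closed by asking for high-dimensional guarantees for networks with one hidden layer. For one hidden layer, non-degeneracy of the weights is known to permit recovery in polynomial time. We prove that in (1.1) a bounded condition number permits it at every fixed depth.

### 1.1 Motivation

Once the first $l-1$ layers are known, their output $h$ has a known density. Stein's identity then gives averaged derivatives of the remaining network $\Phi(h)=G(\sigma(W_lh))$. When $G$ is linear, these tensors have low rank and can be decomposed. When $G$ is itself a network, its neurons contribute terms as large as those of layer $l$.

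We therefore use properties that hold whatever $G$ is. Let $u_j$ be a column of $W_l^{-1}$. Moving $h$ along $u_j$ changes only neuron $j$ of layer $l$, so
$$\lim_{R\to\infty}\partial_{u_j}\Phi(h+Ru_j)=0,\qquad \Phi(h+\mathrm i\pi u_j)=\Phi(h). \tag{1.2}$$
The first identity makes $u_j$ an approximate null vector of a shifted Jacobian. The shift is unknown, but polynomially many random matrices cover all the relevant Jacobians in operator norm. This yields constant accuracy.

The second identity gives $\Phi(h+\mathrm i\pi\hat u)-\Phi(h)\approx \mathrm i\pi\,\partial_{\hat u-u_j}\Phi(h)$, which is a linear equation for the error of $\hat u$. We reach the point $\mathrm i\pi$ from real data by continuing around the singularities of the network. This costs only a polynomial in the desired accuracy.

### 1.2 Related Work

For one hidden layer, Janzamin, Sedghi and Anandkumar (2015) and Zhong et al. (2017) recover non-degenerate weights by tensor methods. Bakshi, Jayaram and Woodruff (2019) and Ge et al. (2019) treat ReLU networks with full-rank weights and at least as many outputs as neurons, the shallow counterpart of our model. Positive combinations of ReLUs can be learned without conditioning assumptions (Diakonikolas et al., 2026; Zheng, 2026).

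For deeper networks, Chen, Klivans and Meka (2021) give an algorithm that is exponential in the size of the network. The general theory of Damian, Lee and Bruna (2025) takes the number of indices to be fixed. Sedghi and Anandkumar (2014) use Stein's identity to recover a sparse random first layer. Daniely, Srebro and Vardi (2023b) predict the output of certain random sigmoid networks in time $d^{\,\mathrm{polylog}(1/\varepsilon)}$. Fornasier, Klock and Rauchensteiner (2019), Fiedler et al. (2021) and Tang et al. (2026) allow the learner to choose its inputs.

Daniely, Srebro and Vardi (2023a) asked whether Gaussian inputs and non-degenerate weights suffice beyond one hidden layer. They proved cryptographic hardness for scalar-output ReLU networks with inverse-polynomial singular values. To our knowledge, Theorem 2 below is the first polynomial-time recovery guarantee from independent samples that allows several hidden layers, growing width and arbitrary well-conditioned weights.

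Several ingredients have precedents. Fefferman (1994) and Vlačić and Bölcskei (2021) proved identifiability of tanh networks from their complex singularities. Our random search is the Gaussian-shift proof of the dual Sudakov inequality of Pajor and Tomczak-Jaegermann (1986). It is related to the rounding method of Ma, Shi and Steurer (2016). Lemma 1 is the classical chain-of-discs method (see Trefethen, 2020), and Lemma 2 is in the spirit of Mingo and Speicher (2012).

### 1.3 Contributions

- We recover every layer of every well-conditioned network (1.1) in polynomial time, at any fixed depth and any width $k\le d$.
- The sample size is logarithmic in $d$ under sparsity, and the response needs only a second moment.
- We prove dimension-free bounds on the score of a hidden layer and on its saturation. They separate one layer from those above it without any randomness in the weights.

### 1.4 Notations

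We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $\mathrm{col}(P)$ for the largest column norm, and $\odot$ for the entrywise product. For a tensor-valued function $N$ of $X$,
$$\|N\|_{L^2}^2=\mathbb E\|N\|_F^2,\qquad \|N\|_H^2=\|N\|_{L^2}^2+\|\nabla_xN\|_{L^2}^2 .$$
If $N$ is matrix-valued, $\|N\|_\to=\sup_{\|v\|=1}\|Nv\|_{L^2}$.

Constants $c,C$ may depend on $L$, $\kappa$ and constants already fixed. They never depend on $k$, $d$, $\varepsilon$ or the weights. Running times count real arithmetic operations, elementary functions and Gaussian draws.

## 2 Deep Index Models

**Definition 1 (Well-conditioned deep index model).** Let $X\sim N(0,I_d)$ and let $Y$ satisfy (1.1), with $\mathbb E[\|Y\|^2\mid X]\le M$ for some $M\ge1$. The matrix $W_1\in\mathbb R^{k\times d}$ has at most $s^*$ nonzero columns, where $k\le s^*\le d$. The other weight matrices are $k\times k$. The $k$ singular values of each $W_l$ lie in $[1/\kappa,\kappa]$.

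For example, every network with orthogonal weight matrices qualifies. The function $F$ is unchanged when $W_l$ is replaced by $O_lW_lO_{l-1}^\top$, where $O_1,\dots,O_L$ are signed permutations and $O_0,O_{L+1}$ are identities. Recovery is understood up to this symmetry.

Until Section 3.2 we take $d=k$. Put $h_0=X$, $z_m=W_mh_{m-1}$ and $h_m=\sigma(z_m)$. Each $h_m$ is an odd, $C$-Lipschitz function of $X$, so
$$\mathbb P(|\langle v,h_m\rangle|>a)\le2\exp(-ca^2/\|v\|^2). \tag{2.1}$$

### 2.1 Score Functions of Hidden Layers

Let $\zeta(x)$ be either $x$ or $\sigma(z_m(x)+\beta)$, where $\|\beta\|_\infty\le T$ for a constant $T$. This map is a diffeomorphism onto an open set. Its inverse and the density $p$ of $\zeta(X)$ are explicit. Define
$$V_v=(\nabla\zeta)^{-1}v,\qquad S_vq=q\,\langle x,V_v\rangle-\operatorname{div}(qV_v).$$

**Proposition 1 (Stein's identity for a hidden layer).**

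(a) For every polynomial $q$ and every smooth $g$ with bounded derivatives,
$$\mathbb E[q(X)\,\partial_{v_1}\cdots\partial_{v_n}g(\zeta)]=\mathbb E[g(\zeta)\,S_{v_n}\cdots S_{v_1}q].$$
Suppose $n$ is bounded, the $v_i$ are unit vectors, and $q$ is a normalized Hermite polynomial of bounded degree. Then $S_{v_n}\cdots S_{v_1}q$ has $L^2$ norm and evaluation time at most $(2k)^C$.

(b) $\|S_v1\|_{L^2}\le C\|v\|$.

(c) For every $\rho>0$, $\ \mathbb P\big(\min_{0\le s\le\rho}p(\zeta+sv)<p(\zeta)/2\big)\le C\rho\|v\|$.

### 2.2 Saturation

Fix a layer $l\le L$. Write $h=h_{l-1}$, $W=W_l$, $z=Wh$ and $F=\Phi(h)=G(\sigma(z))$. Let $u_1,\dots,u_k$ be the columns of $U=W^{-1}$.

Let $\Pi$ be the $L^2$ projection onto polynomials in $X$ of degree at most a constant $K$. For $b\in\mathbb R^k$ define
$$B(b)v=\Pi\big[\partial_v\Phi(h+b)\big],\qquad B_n[b^{\otimes n}]=\tfrac{d^n}{ds^n}B(sb)\big|_{s=0}.$$
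In the Hermite basis these are arrays of polynomial size. By Proposition 1(a), each entry of $B_n$ is the expectation of $F$ against a known weight.

**Proposition 2 (Saturation).** Put $\alpha=Wv$, $\beta=Wb$ and $|v|_b^2=\sum_ie^{-4|\beta_i|}\alpha_i^2$. There are $c_0,C_0,K_0$, depending only on $L$ and $\kappa$, such that the following hold for $K\ge K_0$.

(a) For all $b$ and $v$, $\ \|B(b)v\|\le C_0|v|_b$.

(b) If $\sum_{i\ne j}\beta_i^2\le1$ for some $j$, then $\|B(b)v\|\ge c_0|v|_b$.

(c) For every $T$ there are $c_T>0$ and $K_T$ with this property. If $K\ge K_T$, $b$ is a multiple of $v$, and $\|\beta\|_\infty\le T$, then $\|B(b)v\|\ge c_T\|v\|$.

Part (c) places no bound on $\|b\|$. A shift spread over many neurons may saturate neurons in higher layers, but it cannot imitate the first identity in (1.2). Part (b) with $b=0$ shows that $B_0$ has a left inverse $B_0^+$ of norm at most $\kappa/c_0$.

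### 2.3 Continuation

The points $h+b$ may lie outside the range of the data. We reach them as follows.

**Lemma 1.** Fix $r,\rho>0$ and a polygonal path $\Gamma\subset\mathbb C$ from $0$ to $s_*$ that starts along the positive real axis. For $0<\tau<1/2$ one can compute, in time $\mathrm{polylog}(1/\tau)$, nodes $s_n\in[0,\rho]$ and coefficients $\mu_n$ such that $\sum_n|\mu_n|\le\tau^{-C}$ and
$$\Big\|g(s_*)-\sum_n\mu_ng(s_n)\Big\|\le\tau\sup\|g\|.$$
Here $g$ is any holomorphic map from the $r$-neighborhood of $\Gamma$ to a finite-dimensional normed space, and $C$ depends only on $\Gamma,r,\rho$. The same accuracy is attained by a finite sum $\sum_n\gamma_ng^{(n)}(0)$ whose coefficients do not depend on $g$. All coefficients are real if $\Gamma$ is real.

## 3 Theoretical Results for Deep Index Models

### 3.1 A Single Layer

Suppose that $W_1,\dots,W_{l-1}$ are known. The estimator has four steps, and its constants are fixed in Appendix A.2. For a matrix $\hat U$ with columns $\hat u_j$, let $\mathcal I(s)$ be the random matrix with columns
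$$\mathcal I(s)_j=\Phi(h+s\hat u_j)-\Phi(h).$$

**Step 1: random search.** On a ball of constant radius, Lemma 1 gives an approximation
$$\tilde B(b)=\sum_{n=0}^N\gamma_nB_n[b^{\otimes n}],\qquad\|\tilde B(b)-B(b)\|\le\eta . \tag{3.1}$$
Draw standard Gaussian tensors $g_1,\dots,g_N$ and form $\gamma_0B_0+\Theta^{-1}\sum_{n\ge1}B_n[g_n]$, where $\Theta=C\eta^{-1}\sqrt{\log 2k}$. Take its least right singular vector, and record the multiples of this vector by an $\eta$-grid of $[1/\kappa,\kappa]$. Repeat polynomially many times.

**Step 2: screening.** Put $c_1=c_0/(2\kappa)$. Keep a recorded vector $u$ if

- (T1) the second smallest singular value of $\tilde B(Ru)$ is at least $c_1$ (omitted if $k=1$);
- (T2) its smallest singular value is at least $c_1e^{-2R}$;
- (T3) $\|\tilde B(Ru)u\|\le2C_0e^{-2R}$.

Retain a maximal subset that is $1/\kappa$-separated up to sign.

**Step 3: correction in operator norm.** By convex programming, find $\hat U$ with $\|\hat U\|\le2\kappa$ whose columns are within $2\delta_0$ of the retained vectors. With $R_1=\log(1/\delta_0)$, set
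$$\hat U\leftarrow\hat U-B_0^+\Pi[\mathcal I(R_1+1)-\mathcal I(R_1)].$$
The right side is evaluated from the $B_n$ by Lemma 1.

**Step 4: period iteration.** Let $\delta$ be the current error bound. Take $s_n,\mu_n$ from Lemma 1 with $\tau=\delta^2$, for the path to $\mathrm i\pi$ described in Appendix A.1. Let $p$ be the density of $h$. Let $\omega_j$ indicate the event that $|(\hat U^{-1}h)_j|\le R_0-1$ and $p(h+s_n\hat u_j)\ge p(h)/2$ for all $n$. Set
$$\hat U\leftarrow\hat U-\pi^{-1}B_0^+\Pi\Big[\sum_n(\operatorname{Im}\mu_n)\,\mathcal I(s_n)\operatorname{diag}(\omega)\Big].$$
Halve $\delta$ and repeat until $\delta\le c\varepsilon$. Return $\hat W=\hat U^{-1}$.

**Theorem 1 (Recovery of one layer).** There is $C=C(L,\kappa)$ with the following property. Let $0<\varepsilon<1$ and $A\ge1$. Suppose that $W_1,\dots,W_{l-1}$ are known, that $\mathbb E[\|Y\|^2\mid X]\le M$, and that
$$\|\mathbb E[Y\mid X]-F\|_{L^2}\le(\varepsilon/2k)^C.$$
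Then the estimator uses at most $MA(2k/\varepsilon)^C$ samples and operations. With probability at least $1-e^{-A}$ it satisfies $\|\hat W-OW_l\|\le\varepsilon$ for some signed permutation $O$.

### 3.2 All Layers

The tolerance for misspecification allows Theorem 1 to be iterated.

**Theorem 2 (Recovery of the network).** There is $C=C(L,\kappa)$ such that, for $d\ge2$ and $0<\varepsilon<1$, an algorithm using at most
$$M(2s^*/\varepsilon)^C\log d\ \text{ samples}\qquad\text{and}\qquad M(d/\varepsilon)^C\ \text{ operations}$$
has the following guarantee. For every model in Definition 1, with probability at least $1-d^{-2}$, there are signed permutations $O_1,\dots,O_L$ such that
$$\max_{l\le L+1}\|\hat W_l-O_lW_lO_{l-1}^\top\|\le\varepsilon .$$
On this event the fitted network satisfies $\|\hat F(x)-F(x)\|\le C\varepsilon\|x\|$ for every $x\in\mathbb R^d$.

The exponent depends on neither the width nor the accuracy. Polynomial regression, by comparison, needs a degree that grows as $\varepsilon\to0$.

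**Remark.** One label bit per sample is enough. Suppose we see a uniform index $I\in\{1,\dots,k\}$ and a sign $y$ with conditional mean $F_I(X)/(\kappa\sqrt k)$. Then $Y=\kappa k^{3/2}y\,e_I$ satisfies Definition 1 with $M=\kappa^2k^3$.

## 4 Conclusion

A bounded condition number suffices for polynomial-time recovery of the networks (1.1) at every fixed depth. The exponent we obtain is very large, and we claim neither a practical method nor an optimal statistical rate. Equal widths and $k$ outputs keep the Jacobian invertible, which the proof uses. We do not treat scalar-output networks, biases, other activations, or condition numbers that grow with $k$.

## A Proofs of the Main Results

### A.1 Tools

We use the following standard facts about the standard Gaussian measure.

- **(G1)** For $a\ge1$, $\|f-\mathbb Ef\|_{L^a}\le C_a\|\nabla f\|_{L^a}$ (Pisier, 1986).
- **(G2)** $\operatorname{Ent}(f^2)\le2\mathbb E\|\nabla f\|^2$ (Gross, 1975).
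- **(G3)** Hermite expansion gives $\|\Pi f\|_{L^2}^2=\sum_{m\le K}\|\mathbb E\nabla^mf\|_F^2/m!$ and
$$\|f-\Pi f\|_{L^2}^2\le\|\nabla f\|_{L^2}^2/K,\qquad\|\nabla f\|_{L^2}^2\le K\|\Pi f\|_{L^2}^2+\|\nabla^2f\|_{L^2}^2/K .$$
- **(G4)** $\|\langle x,V\rangle-\operatorname{div}V\|_{L^2}\le\|V\|_H$ (Nualart, 2006).
- **(G5)** For $m\times n$ matrices $A_i$ and independent standard normals $g_i$, $\ \mathbb E\|\sum_i g_iA_i\|\le\sqrt{2\nu\log(m+n)}$, where $\nu=\max(\|\sum_i A_iA_i^\top\|,\|\sum_i A_i^\top A_i\|)$ (Tropp, 2015).

A *tree tensor* is built from a finite tree with open legs attached, so that every vertex meets at least two edges or legs. Each edge and leg carries a matrix. Each vertex carries a diagonal tensor, equal to a weight $\phi_i$ when all its indices equal $i$ and to zero otherwise. The edges are then contracted.

**Lemma 2.** Split the legs of a tree tensor into two nonempty groups. The resulting matrix has norm at most the product of the norms of all the matrices and the sup norms of all the weights.

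A Jacobian between layers is a path-shaped tree tensor with bounded weights, and differentiating a weight attaches another path. Thus all derivatives of fixed order, in $x$, in $b$ or in an intermediate layer, are bounded sums of tree tensors. In particular, contracting one leg with a vector $v$ leaves Frobenius norm at most $C\|v\|$.

For a map $\Psi$, a real vector $y$ and a complex matrix $P$, let $\Psi_y[P]$ be the matrix with columns $\Psi(y+P_j)-\Psi(y)$.

**Lemma 3.** Let $\Psi$ be a composition of at most $2L+1$ maps, each equal to $\sigma$ or to a real matrix of norm at most $\kappa$. There is $r_0>0$, depending only on $L$ and $\kappa$, such that $\Psi$ is holomorphic and $C$-Lipschitz on $\{\|\operatorname{Im}y\|\le r_0\}$. If $\|P\|,\|P'\|\le\Lambda$ and $\mathrm{col}(\operatorname{Im}P),\mathrm{col}(\operatorname{Im}P')\le r_0$, then
$$\|\Psi_y[P]-\Psi_y[P']-\nabla\Psi(y)(P-P')\|\le C\Lambda(1+\Lambda)^C\,\mathrm{col}(P-P').$$
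In particular $\|\Psi_y[P]\|\le C\Lambda(1+\Lambda)^C$.

Given $R_0$, let $\Gamma(R_0)$ be the path
$$0\ \to\ R_0+C_1\ \to\ R_0+C_1+\mathrm i\pi\ \to\ \mathrm i\pi .$$
For real $|y|\le R_0$, the value $\sigma(y+s)$ is real on the horizontal pieces and within $Ce^{-2C_1}$ of $1$ on the vertical piece. Hence we may fix $C_1$ and $r>0$ so that
$$|\sigma(y+s)|\le2,\quad|\operatorname{Im}\sigma(y+s)|\le r_0/2\qquad\text{if }|y|\le R_0,\ \operatorname{dist}(s,\Gamma(R_0))\le2r. \tag{A.1}$$

Finally, if $\|N\|\le\Lambda$ pointwise and the $\chi_j$ are indicators with $\mathbb E\chi_j\le\theta$, then
$$\|N\operatorname{diag}(\chi)\|_\to\le\Lambda\sqrt\theta . \tag{A.2}$$

### A.2 Proof of Theorem 1

The constants are chosen in this order: $T$ and $K$ (Step 2); $\theta,\rho,R_0$ and then $\delta_1$ (Step 4); $\delta_0$ (Step 3); $R$ and then $\eta$ (Step 2). We first argue with exact expectations and treat sampling at the end.

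**Step 1.** By Lemma 3, $s\mapsto B(sb)$ is holomorphic and bounded by $C$ for $|\operatorname{Im}s|\le r_0/\|b\|$. Lemma 1 therefore gives (3.1) on the ball of radius $\kappa\max(R,R')$, where $R'=\frac12\log(1/\eta)$.

Put $\mathcal B[\xi]=\sum_{n=1}^NB_n[\xi_n]$. By (G3), $B_n$ consists of the averages of $\nabla_x^m[\nabla^{n+1}\Phi(h)]/\sqrt{m!}$ for $m\le K$. The two variances in (G5) are controlled by two splittings of these tensors:

- the leg of $v$ against all other legs;
- the legs of $v$ and $\xi_n$ against the output leg and the $x$-legs.

Lemma 2 bounds both. Hence $\mathbb E\|\mathcal B[g]\|\le C\sqrt{\log2k}$, and the symmetric set $\mathcal S=\{\xi:\|\mathcal B[\xi]\|\le\eta\Theta\}$ has Gaussian measure at least $1/2$.

Fix $j$ and let $\xi^*_n=\gamma_n(R'u_j)^{\otimes n}$, so that $\|\xi^*\|\le C$. By symmetry of $\mathcal S$,
$$\mathbb P(g\in\Theta\xi^*+\mathcal S)\ge\tfrac12e^{-\Theta^2\|\xi^*\|^2/2}\ge(2k)^{-C}.$$
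On this event the sampled matrix is within $2\eta$ of $B(R'u_j)$. By Proposition 2, the latter maps $u_j$ to a vector of norm at most $C_0\eta$, and its second smallest singular value is at least $c_0/\kappa$. So some recorded vector is within $C'\eta$ of $\pm u_j$, where $C'$ does not depend on $\eta$. With $A(2k)^C$ draws this holds for all $j$, except with probability $e^{-A}/2$.

**Step 2.** By Proposition 2, the exact matrices $B(\pm Ru_j)$ satisfy the three tests with a factor of two to spare. The map $B$ is $C$-Lipschitz. So if $\eta\le ce^{-2R}/R$, the good candidates from Step 1 are kept.

Conversely, suppose $u$ is kept. Then $B=B(Ru)$ satisfies the tests with their constants relaxed by a factor of two. Put $\alpha=Wu$, so $\|\alpha\|\ge\kappa^{-2}$. Let $j$ maximize $|\alpha_j|$, and let $\alpha_{-j}$ denote the remaining coordinates.

By (T1), every vector $v$ lies within $2\|Bv\|/c_1$ of the line spanned by the least singular vector of $B$. Apply this to $u$ using (T3), and to $u_j$ using Proposition 2(a). We obtain
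$$\|\alpha_{-j}\|\le C_2\big(e^{-2R|\alpha_j|}+e^{-2R}\big), \tag{A.3}$$
where $C_2$ depends only on $c_0,C_0,\kappa$. Fix $T$ with $C_2e^{-2T}\le1/(4\kappa^2)$, and put $K=\max(K_0,K_T)$.

If $R|\alpha_j|\le T$, then Proposition 2(c) contradicts (T3) for large $R$. So $R|\alpha_j|>T$, and (A.3) gives $|\alpha_j|\ge1/(2\kappa^2)$. A second use of (A.3) gives $R\|\alpha_{-j}\|\le1$ for large $R$. Now parts (b) and (a) of Proposition 2, with (T3) and (T2), yield
$$c_0|\alpha_j|e^{-2R|\alpha_j|}\le4C_0e^{-2R},\qquad\tfrac12c_1e^{-2R}\le\kappa C_0e^{-2R|\alpha_j|}.$$
Thus $\big||\alpha_j|-1\big|\le C/R$, and $u$ is within $C/R\le\delta_0$ of $\pm u_j$.

Distinct columns of $U$ are $\sqrt2/\kappa$-separated up to sign. Hence exactly one vector per neuron is retained. After relabeling and changing signs, the $j$-th retained vector is within $\delta_0$ of $u_j$.

**Step 3.** The feasible set contains the Frobenius ball of radius $\delta_0$ about $U$, so the ellipsoid method finds $\hat U$ in polynomial time. Put $\Delta=W\hat U-I$. Then $\|\Delta\|\le C$ and $\mathrm{col}(\Delta)\le C\delta_0$.

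Let $J=\nabla\Phi(h)$ and $D=\operatorname{diag}\sigma'(z)$, and define
$$P(s)_{ij}=\sigma\big(z_i+s(I+\Delta)_{ij}\big)-\sigma(z_i).$$
Then $\mathcal I(s)=G_{\sigma(z)}[P(s)]$ and $J(\hat U-U)=\nabla G\,D\Delta$.

Consider first the columns with $z_j\ge-R_1/2$. On these, the diagonal entries of $P(R_1+1)-P(R_1)$ are $O(e^{-R_1})=O(\delta_0)$. The off-diagonal entries are at most $|\Delta_{ij}|$ in size and equal $\sigma'(z_i)\Delta_{ij}+O(R_1\Delta_{ij}^2)$. So this difference has column norms $O(\delta_0)$, and by (B.1) below it is within $CR_1\delta_0$ of $D\Delta$ in operator norm. Lemma 3, applied to $G$, shows that on these columns
$$\mathcal I(R_1+1)-\mathcal I(R_1)-J(\hat U-U) \tag{A.4}$$
has norm at most $CR_1^C\delta_0$.

On all columns together, (A.4) has norm at most $CR_1^C$. Each column is excluded with probability at most $2e^{-cR_1^2}$. By (A.2), the $\|\cdot\|_\to$ norm of (A.4) is therefore at most $CR_1^C\delta_0$, with $C$ independent of $\delta_0$.

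By Lemma 3, $\Pi\mathcal I(s)$ is holomorphic and bounded by a constant in operator norm on a fixed neighborhood of $[0,R_1+1]$. Its $n$-th derivative at $0$ has columns $B_{n-1}[\hat u_j^{\otimes(n-1)}]\hat u_j$. Lemma 1 thus evaluates the update to accuracy $\delta_0$ in operator norm from boundedly many $B_n$. Since $\Pi J=B_0$, after the update
$$\|\hat U-U\|\le C\delta_0\log^C(1/\delta_0)\le\delta_1,$$
provided $\delta_0$ is small enough.

**Step 4.** Suppose $\|\hat U-U\|\le\delta\le\delta_1$, and define $\Delta$ and $P(s)$ as above. Put $\omega_j'=\omega_j\mathbf 1\{|z_j|\le R_0\}$. Given $\theta$, by (2.1) and Proposition 1(c) we can fix $R_0$ and $\rho$ so that $\mathbb P(\omega_j'=0)\le\theta$. Since $\|\hat U^{-1}-W\|\le C\delta$, we also have
$$\mathbb P(\omega_j\ne\omega_j')\le\mathbb P\big(|((\hat U^{-1}-W)h)_j|>1\big)\le2e^{-c/\delta^2}.$$

Let $s$ be within $r$ of $\Gamma(R_0)$, and consider the columns with $\omega'_j=1$. For small $\delta_1$, (A.1) applies to the diagonal of $P(s)$. The off-diagonal part of $P(s)$ has norm $O(\delta)$ by Lemma 3. Thus, on these columns, $\|P(s)\|\le C$ and $\mathrm{col}(\operatorname{Im}P(s))\le r_0$. It follows that $\mathcal I(s)\operatorname{diag}(\omega')$ is holomorphic and bounded by $C$ on this neighborhood, for every $X$.

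Apply Lemma 1 for each $X$, and use (A.2) to pass from $\omega'$ to $\omega$ at the real nodes. This gives
$$\Big\|\sum_n\mu_n\mathcal I(s_n)\operatorname{diag}(\omega)-\mathcal I(\mathrm i\pi)\operatorname{diag}(\omega')\Big\|_\to\le C\delta^2+C\delta^{-C}e^{-c/\delta^2}\le C\delta^2 .$$
By periodicity, $\mathcal I(\mathrm i\pi)=\Phi_h[\mathrm i\pi(\hat U-U)]$. Lemma 3 then gives
$$\|\mathcal I(\mathrm i\pi)-\mathrm i\pi J(\hat U-U)\|\le C\delta^2 .$$
By (A.2), removing the factor $\operatorname{diag}(\omega')$ from $J(\hat U-U)$ costs at most $\kappa^{L+1}\delta\sqrt\theta$. Taking imaginary parts, the error after the update is at most
$$(\kappa/c_0)\big(\kappa^{L+1}\delta\sqrt\theta+C\delta^2\big).$$
This is at most $\delta/4$ if we fix first $\theta$ and then $\delta_1$ small enough. So $O(\log(2/\varepsilon))$ iterations suffice.

**Sampling.** Steps 1–3 use only the entries of boundedly many $B_n$. Step 4 also uses the numbers $\mathbb E[\omega_jq\,\Phi(h+s\hat u_j)]$, where $q$ is a normalized Hermite polynomial and $s$ is a node or zero. Regard $\omega_jq$ as a function of $h$, equal to zero outside the range of $h$. A change of variables gives
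$$\mathbb E[\omega_jq\,\Phi(h+s\hat u_j)]=\mathbb E\Big[(\omega_jq)(h-s\hat u_j)\,\frac{p(h-s\hat u_j)}{p(h)}\,F\Big].$$
By the definition of $\omega_j$, the weight multiplying $F$ has second moment at most $2$.

The algorithm thus needs $(2k/\varepsilon)^C$ expectations $\mathbb E[wF]$, each with a computable weight satisfying $\|w\|_{L^2}\le(2k)^C$. We estimate each by a coordinatewise median of means of $wY$, with fresh samples in each iteration. The variance is at most $M\|w\|_{L^2}^2$, and the bias is at most $\|w\|_{L^2}\|\mathbb E[Y\mid X]-F\|_{L^2}$.

These numbers enter the matrices above with coefficients at most $(2k/\varepsilon)^C$. For the draws of Step 1, this holds after discarding those with $\|g\|>(2k)^C$, which removes at most half of the success probability. For a large enough exponent in the theorem, all matrices therefore have error at most $c\varepsilon^2$, except with probability $e^{-A}/2$. The strict margins in the four steps absorb these errors. ∎

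### A.3 Proof of Theorem 2

Write $W_1=\tilde W_1Q$, where $Q$ has orthonormal rows. Then $F(x)=\tilde F(Qx)$ for a square network $\tilde F$. By Proposition 2(b), the map $v\mapsto\Pi\,\partial_vF$ has kernel $\ker Q$, and its $k$ nonzero singular values are at least $c_0/\kappa$.

The entries of this map are bounded multiples of Hermite coefficients of $F$ of degree at most $K+1$. At most $(2s^*)^C$ of these coefficients are nonzero. Estimate all of them to accuracy $\nu$ by medians of means, using $CM\nu^{-2}\log d$ samples. Set to zero every estimate of absolute value at most $\nu$. The resulting matrix has error at most $(2s^*)^C\nu$.

Its top $k$ right singular vectors form the rows of a matrix $\hat Q$. After replacing $Q$ by a rotation of itself,
$$\|\hat Q-Q\|_F\le\varepsilon_0:=(2s^*)^C\nu.$$
On fresh samples, $\hat QX\sim N(0,I_k)$, and $\mathbb E[Y\mid\hat QX]$ is within $C\varepsilon_0$ of $\tilde F(\hat QX)$ in $L^2$.

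Suppose the layers $m<l$ have been estimated with errors $\varepsilon_m$. Absorb their signed permutations into the true network, and replace these layers by their estimates. The hybrid network is $2\kappa$-conditioned and its first $l-1$ layers are known exactly. It describes the data up to an $L^2$ error of $C\sqrt k\sum_{0\le m<l}\varepsilon_m$.

Theorem 1, applied to the hybrid, recovers layer $l$ to accuracy $\varepsilon_l$ provided $\varepsilon_m\le(\varepsilon_l/2k)^C$ for all $m<l$. After the last hidden layer, Proposition 1(a) gives $W_{L+1}v=\mathbb E[F\,S_v1]$ for the hybrid, with $\zeta=h_L$. We estimate this in the same way.

Set $\varepsilon_{L+1}=c\varepsilon$ and $\varepsilon_{l-1}=(\varepsilon_l/2k)^C$, and take $A=C\log d$. Since $L$ is fixed, all the $\varepsilon_l$ and $\nu$ are at least $(\varepsilon/2s^*)^{C}$ for a larger $C$. Multiplying the first estimated layer by $\hat Q$ gives $\hat W_1$. The bound on $\hat F-F$ follows by replacing one layer at a time, since $\|h_l(x)\|\le\kappa^l\|x\|$. ∎

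## B Proofs of Auxiliary Results

### B.1 Proof of Lemma 1

Cut $\Gamma$ into consecutive segments $I_0,\dots,I_m$ with lengths in $[\ell/2,\ell]$, where $\ell\le\min(\rho,r/20)$. For $s\in I_{j+1}$, approximate $g(s)$ by interpolation at $N+1$ equally spaced nodes of $I_j$.

Hermite's remainder formula, on the circle of radius $r/2$ about the common endpoint, bounds the error by $2^{-N}\sup\|g\|$. The absolute values of the Lagrange coefficients sum to at most
$$\sum_{i=0}^N\frac{(4N)^N}{i!\,(N-i)!}\le(8e)^N .$$

Start from $s_*$ and work backward. At each stage choose $N$ so that $2^{-N}$ times the accumulated sum of coefficients is at most $\tau/m$. Since $m$ is fixed, every $N$ is $O(\log(1/\tau))$. The final nodes lie in $I_0\subset[0,\rho]$. For the second form, start with a smaller $\tau$ and replace each $g(s_n)$ by a Taylor polynomial at $0$. ∎

### B.2 Proof of Lemma 2

Call the two groups inputs and outputs. For a single vertex, the split diagonal tensor has norm $\max_i|\phi_i|$.

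Otherwise, cut an edge. Each part contains an original open leg, so the parts can be ordered with an input in the first and an output in the second. Treat the cut edge as an output of the first part and an input of the second. The whole map is then the composition of the two parts, each tensored with an identity. Induction on the number of vertices completes the proof. ∎

### B.3 Proof of Lemma 3

On $|\operatorname{Im}y|\le1$ the functions $\sigma'$ and $\sigma''$ are bounded, so $|\operatorname{Im}\sigma(y)|\le C|\operatorname{Im}y|$. This gives $r_0$ and the Lipschitz bound.

If $|Q_{ij}|\le|P_{ij}||E_{ij}|$, then Cauchy–Schwarz gives
$$|v^*Qw|^2\le\sum_{ij}|v_i|^2|P_{ij}|^2\ \sum_{ij}|E_{ij}|^2|w_j|^2,$$
and hence
$$\|Q\|\le\|P\|\,\mathrm{col}(E). \tag{B.1}$$
For $\Psi=\sigma$, the entries of the remainder are at most $C(|P_{ij}|+|P'_{ij}|)|P_{ij}-P'_{ij}|$. By (B.1), its norm is at most $C\Lambda\,\mathrm{col}(P-P')$. For a linear map the remainder is zero.

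Each map multiplies $\mathrm{col}(P-P')$ by at most $C$ and replaces $\Lambda$ by at most $C\Lambda(1+\Lambda)$. Composing the maps proves the claim. ∎

### B.4 Proof of Proposition 1

(a) The chain rule gives $(\partial_vg)(\zeta)=\langle V_v,\nabla_x(g\circ\zeta)\rangle$. Apply Gaussian integration by parts $n$ times. This is valid because all factors grow at most exponentially.

The resulting weight is a sum of at most $(2k)^C$ monomials of bounded degree, with bounded coefficients. Their variables are the coordinates of $x$ and the tanh and $\cosh^2$ of preactivations. Each variable has bounded moments by (2.1).

(b) The field $V_v$ has the form $Pv$, where $P=A_nE_nA_{n-1}\cdots E_1A_0$. The $A_m$ are fixed matrices of bounded norm, and $E_m=\operatorname{diag}\cosh^2(y_m)$ for a possibly shifted preactivation $y_m$. We claim that for all such products, all unit $v$ and all $a\ge2$,
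$$\sum_i\big(\|(Pv)_i\|_{L^a}^2+\|\nabla(Pv)_i\|_{L^a}^2\big)\le C_{n,a}. \tag{B.2}$$

This is clear for $n=0$. For $n\ge1$ write $P=P^{>m}E_mP^{<m}$, where both outer factors are shorter products. Since $\|\nabla y_m\|\le C$,
$$\|\nabla(Pv)_i\|^2\le C\sum_{m,j}(P^{>m}_{ij})^2\,e^{4|y_{m,j}|}\,(P^{<m}v)_j^2 .$$
The inequalities of Minkowski and Hölder give
$$\|\nabla(Pv)_i\|_{L^a}^2\le C\sum_{m,j}\|P^{>m}_{ij}\|_{L^{3a}}^2\,\|(P^{<m}v)_j\|_{L^{3a}}^2 .$$
Sum over $i$ and then over $j$, using the induction hypothesis each time. This bounds the gradient terms in (B.2). The means satisfy
$$\sum_i(\mathbb E(Pv)_i)^2\le C\sum_j\|(P^{<n}v)_j\|_{L^4}^2\le C.$$
Now (G1) completes (B.2), and (G4) gives part (b).

(c) We have $p(\zeta(x))=(2\pi)^{-k/2}e^{-\|x\|^2/2}/|\det\nabla\zeta(x)|$. Approaching the boundary of the range forces $\|x\|\to\infty$, and then $p$ and $\nabla p$ tend to zero. So $p$, extended by zero, is Lipschitz.

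Parts (a) and (b) give $\int|\partial_vp|\le C\|v\|$. On the event in (c), $p(\zeta)\le2\int_0^\rho|\partial_vp(\zeta+sv)|\,ds$. Integrating over $\zeta$ proves the claim. ∎

### B.5 Proof of Proposition 2

We first show that a smooth random matrix cannot concentrate on the saturated neurons.

**Lemma 4.** Let $N$ be a random matrix with rows $N_i$ and $\|N\|_H\le\Lambda$. Let $y=z_m+\varrho$, where $\mathbb E\sum_i\varrho_i^2\|N_i\|^2\le\Lambda^2$. Then:

(i) $\mathbb E\sum_iy_i^2\|N_i\|^2\le C\Lambda^2$.

(ii) If $\|N\|_{L^2}\ge1/\Lambda$, then $\|\operatorname{diag}(\sigma'(y))N\|_{L^2}\ge c(\Lambda)>0$.

(iii) If the events $\mathcal A_i$ have probability at most $\theta<1$, then $\mathbb E\sum_i\mathbf 1_{\mathcal A_i}\|N_i\|^2\le2\Lambda^2/\log(1/\theta)$.

*Proof.* If $\mathbb Ee^\psi\le2$, the entropy inequality and (G2) give $\mathbb E[\psi\|N_i\|^2]\le2\|N_i\|_H^2$. Take $\psi=cz_{m,i}^2$ for (i) and $\psi=\log(1/\theta)\mathbf 1_{\mathcal A_i}$ for (iii). By (i), at least half of $\|N\|_{L^2}^2$ comes from rows with $|y_i|\le C\Lambda^2$. This gives (ii). ∎

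Throughout the rest of the proof, $t=\sigma(z+\beta)$ and
$$f=\partial_v\Phi(h+b)=g(t),\qquad g(t):=\nabla G(t)\,\big(\alpha\odot(1-t\odot t)\big).$$

**Part (a).** We have $e^{-2|y|}\le\sigma'(y)\le4e^{-2|y|}$ and $|\sigma''|\le2\sigma'$. By (2.1), the vector $a=\alpha\odot\sigma'(z+\beta)$ satisfies
$$c|v|_b\le\|a\|_{L^2}\le\|a\|_H\le C|v|_b .$$
By Lemma 2, the image of $a$ in each higher layer has $H$-norm at most $C|v|_b$. This includes $f$.

**Part (b).** Here $\|t-\sigma(z)\|\le3$, so each higher preactivation is shifted by a vector of norm at most $C$. Normalize $|v|_b=1$. Each weight matrix shrinks norms by a factor of at most $\kappa$, and Lemma 4(ii) applies at each activation. Hence $\|f\|_{L^2}\ge c$. Since $\|f\|_H\le C$, (G3) gives $\|\Pi f\|_{L^2}\ge c/2$ for all large $K$.

**Part (c).** Constants may now depend on $T$. Normalize $\|\alpha\|=1$ and write $\beta=R\alpha$, so that $|R|\,\|\alpha\|_\infty\le T$. If $l=L$, then $G$ is linear and the bounds in part (a), with (G3), give the claim.

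Let $l<L$. We use the period of layer $l+1$ to show that $f$ is far from constant. Let $\lambda_i$ be the columns of $W_{l+1}^{-1}$, and put
$$N=\operatorname{diag}(\alpha\odot t)W_{l+1}^{-1},\qquad\mathcal N=\nabla G(t)N,\qquad y=W_{l+1}t .$$

*A lower bound for $\mathcal N$.* Proposition 1, with $\zeta=t$, gives $1=\mathbb E[t_iS_{e_i}1]\le C\|t_i\|_{L^2}$. Hence $\|N\|_{L^2}\ge c$.

The images of $N$ in the higher layers have $H$-norm at most $C$ by Lemma 2, and operator norm at most $C\|\alpha\|_\infty$. The higher preactivations are shifted by vectors $\varrho$ with $\|\varrho\|\le C|R|$. Each such image $N'$ therefore satisfies
$$\sum_i\varrho_i^2\|N'_i\|^2\le CR^2\|\alpha\|_\infty^2\le CT^2 .$$
Repeated use of Lemma 4(ii) gives $\|\mathcal N\|_{L^2}\ge c$, uniformly in $R$.

Let $p$ be the density of $t$. Let $\chi_i$ indicate the event that $|y_i|\le\bar R$ and $p(t+s\lambda_i)\ge p(t)/2$ for all $0\le s\le\bar\rho$. Apply Lemma 4(i) and (iii) to $\mathcal N^\top$, together with Proposition 1(c). For suitable constants $\bar R$ and $\bar\rho$, we get
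$$\|\mathcal N\operatorname{diag}(\chi)\|_{L^2}\ge c . \tag{B.3}$$

*Continuation to $\mathrm i\pi$.* Let $\mathcal V(s)$ be the matrix with columns $\chi_i\,[g(t+s\lambda_i)-g(t)]$. We claim that $\mathcal V$ is holomorphic with $\|\mathcal V(s)\|_F\le C$ within distance $r$ of $\Gamma(\bar R)$. Only columns with $\chi_i=1$ need be considered.

The preactivation increments in layer $l+1$ form the matrix $sI$. By (A.1) and Lemma 3, those in later layers have bounded operator norm and stay in the strip of holomorphy.

To compute $g$, we propagate the tangent vector $a=\alpha\odot(1-t\odot t)$. Its initial increments form the matrix
$$E_{ji}=-\alpha_j\big(2st_j(\lambda_i)_j+s^2(\lambda_i)_j^2\big),\qquad\|E\|_F\le C.$$
A weight matrix multiplies $\|a\|$ and $\|E\|_F$ by at most $\kappa$. An activation with input $y'$ and input increments $P$ replaces $E_{ji}$ by
$$\sigma'(y'_j+P_{ji})E_{ji}+\big(\sigma'(y'_j+P_{ji})-\sigma'(y'_j)\big)a_j .$$
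The first term has Frobenius norm at most $C\|E\|_F$. In layer $l+1$ the second term is diagonal with Frobenius norm at most $C\|a\|$. In later layers its Frobenius norm is at most $C\|P\|\|a\|$. This proves the claim.

Since $\nabla G(t+\mathrm i\pi\lambda_i)=\nabla G(t)$, we have exactly
$$\operatorname{Im}\mathcal V(\mathrm i\pi)=-2\pi\,\mathcal N\operatorname{diag}(\chi).$$
For $0\le s\le\bar\rho$, the density condition in $\chi_i$ gives
$$\|\mathcal V(s)\|_{L^2}^2\le s\int_0^s\sum_i\mathbb E\big[\chi_i\|\partial_{\lambda_i}g(t+s'\lambda_i)\|^2\big]\,ds'\le2\bar\rho^2\kappa^2\|\nabla g(t)\|_{L^2}^2 .$$
Lemma 1 and (B.3) now yield $c\le C\tau+C\tau^{-C}\|\nabla g(t)\|_{L^2}$. Taking $\tau$ to be a small constant gives $\|\nabla g(t)\|_{L^2}\ge c$.

*Return to the input.* The matrix $(\nabla_xf)^\top$ is obtained from $\nabla g(t)^\top$ by multiplying successively by $\operatorname{diag}\sigma'(z+\beta)$, $W_l^\top$, $\operatorname{diag}\sigma'(z_{l-1})$, and so on down to $W_1^\top$. Every intermediate matrix is a bounded sum of tree tensors with one leg contracted against $\alpha$. Its $H$-norm is therefore at most $C$.

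Since $\|\beta\|_\infty\le T$, Lemma 4(ii) applies at each stage, and $\|\nabla_xf\|_{L^2}\ge c$. Lemma 2 also gives $\|\nabla_x^2f\|_{L^2}\le C$. By (G3), there is $K_T$ for which $\|\Pi f\|_{L^2}\ge c$. Increasing $K$ can only increase this norm. ∎
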